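\documentclass[pra,showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ordinary zero-temperature system with unbounded heat capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system that obeys every statement of the third law is commonly expected to
lose its heat capacity at absolute zero. The singular systems proposed so far
do not test this expectation, because those that keep a heat capacity have
infinite entropy. We show that the expectation fails in quantum statistical
mechanics. We construct and solve a translation-invariant nearest-neighbour
spin chain with twelve ground states, a spectral gap of at least $\mu$, and
entropy per site asymptotic to $(\mu/2T)e^{-\mu/T}$. The Nernst, Planck and
unattainability statements all hold. Yet, along a sequence of temperatures
tending to zero, the heat capacity is asymptotic to a constant times
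$e^{(J-4\mu)/T}$, where the coupling $J>3\mu$ is arbitrary. No spin chain
allows faster than exponential growth, and no classical finite-state chain
shows the effect at all. In a stable compressible version, $c_p$, $c_V$, the
thermal expansion and the pressure coefficient are all unbounded. It also
follows that exactly eight combinations of the three statements and the
vanishing of the heat capacity are possible, each realized by a Hamiltonian.
\end{abstract}

\keywords{Third law, heat capacity, zero temperature, singular system,
quantum spin chain.}
\maketitle

\section{Introduction}

Three statements about the limit $T\to0$ share the name of the third law. Let
$s(T,x)$ be the entropy per site at fixed external variables $x$, with
$k_B=1$. Let $c=T\,\partial s/\partial T$ be the heat capacity, and put
$s_0(x)=\lim_{T\to0}s(T,x)$, which may equal $-\infty$. The Nernst statement
is
\begin{equation}
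\lim_{T\to0}\left[s(T,x)-s(T,x')\right]=0\quad\text{for all }x,x'.
\label{nernst}
\end{equation}
The Planck statement, with an additive constant allowed as in
Ref.~\cite{liu}, is
\begin{equation}
s_0(x)\text{ is finite and independent of }x.  \label{planck}
\end{equation}
The unattainability statement forbids an adiabatic step from $T>0$ to $T=0$.
Such a step cannot lower the entropy, and we use the statement in the form
\begin{equation}
s(T,x)>s_0(x')\quad\text{for all }T>0\text{ and all }x,x'.  \label{unatt}
\end{equation}
A system that obeys all three is called ordinary \cite{liu}.

A fourth property is usually listed with them, the vanishing of the heat
capacity (VHC):
\begin{equation}
\lim_{T\to0}c(T,x)=0\quad\text{for all }x.  \label{vhc}
\end{equation}
It is routinely presented as a consequence of the third law, and it has been
claimed to be equivalent to it \cite{yan,su}. Landsberg \cite{landsberg} and
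Mattis \cite{mattis} showed that VHC is not sufficient; see
Refs.~\cite{xiao,olalla} for the continuing discussion. Liu, Xiao, Guo and Yin
\cite{liu} pointed out that VHC is a separate assumption. They introduced
singular zero-temperature systems, which obey only part of the third law.
Their examples are postulated thermodynamic functions, and whenever VHC fails
in them the entropy tends to $-\infty$. The divergent heat capacity reported
by Anghel \cite{anghel} also comes with infinite entropy. These works leave
open whether a local Hamiltonian can obey the whole third law and still
violate VHC. Gapped systems look least likely to do so, since an exponentially
small heat capacity is expected for them \cite{correa}.

Our purpose is to exhibit such a Hamiltonian, with a gap. It is a
translation-invariant nearest-neighbour quantum chain for which
\begin{equation}
s(T)\sim\frac{\mu}{2T}\,e^{-\mu/T}\quad\text{as }T\to0,\qquad
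c(T_n)\sim\text{const}\cdot e^{(J-4\mu)/T_n}\quad\text{along a sequence }
T_n\to0 .
\end{equation}
Here $\mu$ and $J>3\mu$ are couplings, and $\sim$ means that the ratio tends
to one. To our knowledge no spin chain was previously known to violate VHC.

Several ingredients are borrowed. The individual peaks are pseudo-transitions,
known at isolated temperatures in decorated chains \cite{rojas,yin}. Two
phases that dominate alternately as $T\to0$ were constructed by van Enter and
Ruszel for continuous classical spins \cite{enter}, and by Chazottes and
Hochman for classical models of infinite range or in three or more dimensions
\cite{chazottes}. Our oscillation is that of Hardy's gap series \cite{hardy}.
The biased hopping term is of the kind used in Ref.~\cite{bachmann}, and we
sum over segments by Lifson's method \cite{lifson}.

Section II gives the criteria for such behaviour and the limits to it. Section
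III contains the chain, the main theorem with its proof, and two consequences.
Section IV concludes. The thermodynamic limit is always taken before $T\to0$.
For an open chain of $N$ sites we write $\beta=1/T$ and
\begin{equation}
q(\beta)=\lim_{N\to\infty}\frac1N\ln Z_N,\qquad s=q-\beta q',\qquad
c=\beta^2q''.  \label{q}
\end{equation}
For translation-invariant finite-range chains with finitely many states per
site, $q$ is analytic at every $T>0$ \cite{araki}. No phase transition is
involved in what follows.

\section{The oscillatory zero-temperature system: Criteria}

We assume thermal stability in the form $c\geq0$, together with
$s(T,x)>s_0(x)$ for $T>0$.

First, we record how the three statements are related. The substance of this
is known \cite{belgiorno,klimenko}. Since $s(T,x)$ decreases to $s_0(x)$
without reaching it, (\ref{unatt}) holds exactly when $s_0(x)\geq s_0(x')$ for
all $x,x'$. This means that $s_0$ is constant, the value $-\infty$ included.
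Also, (\ref{planck}) implies (\ref{nernst}), and (\ref{nernst}) forces $s_0$
to be constant. Every system therefore lies in one of four classes:
\begin{center}
\begin{tabular}{llccc}
\hline
Class\quad & Zero-point entropy\quad & \ Planck\ & \ Nernst\ &
\ Unattainability\ \\ \hline
I & finite constant & yes & yes & yes \\
II & $s_0\equiv-\infty$ & no & yes & yes \\
III & $s_0\equiv-\infty$ & no & no & yes \\
IV & not constant & no & no & no \\ \hline
\end{tabular}
\end{center}
The Mattis and Zhu systems discussed in Ref.~\cite{liu} lie in class II. The
Landsberg gas has $s_0=\ln V+\text{const}$, so it lies in class IV when $x=V$.
It lies in class III when $x=p$.

Secondly, we ask what class I implies for $c$. For $\delta>0$, the integral
$s(T_1,x)-s_0(x)=\int_0^{T_1}c\,dT/T$ gives
\begin{equation}
\frac{\left|\{T<T_1:\ c(T,x)>\delta\}\right|}{T_1}\leq
\frac{s(T_1,x)-s_0(x)}{\delta}\longrightarrow0\qquad(T_1\to0),
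\label{density}
\end{equation}
where $|\cdot|$ denotes length. Zero is thus the only possible limit of $c$,
and an ordinary system obeys VHC if and only if $\lim_{T\to0}c$ exists. We
call an ordinary system \emph{oscillatory} if this limit fails to exist. It is
easy to write down a function $c(T)$ with ever narrower bumps. The problem is
to obtain one from a fixed local Hamiltonian, which has only finitely many
couplings.

Lastly, two facts limit what a chain can do.

i) A classical translation-invariant chain with finitely many states per site
and finite range always obeys VHC. Indeed, after grouping sites, $q$ is a
multiple of the logarithm of the largest eigenvalue of a finite matrix with
entries of the form $e^{-\beta E}$. Hence $q$ and $c$ are definable in the
real field with exponentiation. This structure is o-minimal \cite{wilkie}, so
every definable function of $\beta$ is eventually monotone. Thus $c$ has a
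limit, which is zero by (\ref{density}) because $s_0\geq0$.

ii) In a quantum chain $c$ grows at most exponentially in $1/T$. This follows
from the clustering theorem of Kimura and Kuwahara \cite{kimura}. We use the
explicit form due to Rouz\'e and Stilck Fran\c{c}a (Theorem 5.2 of
Ref.~\cite{rouze}). For a nearest-neighbour chain of interaction strength
$J_{\rm int}$, the thermal covariance of two unit-norm observables on
intervals at distance $R$ is at most
\begin{equation}
C_*\exp\left[-c_*\frac{e^{-4\beta J_{\rm int}}}{1+\beta J_{\rm int}}
\sqrt R\right]
\end{equation}
in absolute value, with universal constants $C_*,c_*>0$. Summing over pairs of
bond terms bounds the energy variance per site uniformly in $N$. The bound
passes to $q''$ through second differences, and gives
\begin{equation}
c(T)=O\!\left(T^{-4}e^{8J_{\rm int}/T}\right).  \label{ceiling}
\end{equation}

An oscillatory finite-state chain must therefore be quantum, and exponential
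growth is the strongest violation of VHC that it can show.

\section{The oscillatory zero-temperature system: Examples}

\subsection{Gapped quantum chain system}

Each site has twelve basis states $|\tau,\sigma,a\rangle$, with a colour
$\tau=\pm1$, a counter $\sigma=\pm1$ and a letter $a\in\{0,1,2\}$. On a bond,
unprimed labels refer to the left site and primed labels to the right site.
A condition in square brackets denotes the diagonal projector onto the states
that satisfy it. Put
\begin{equation}
K=[a\neq0]\,[a'\neq2],\qquad
|\varphi\rangle=|01\rangle-\tfrac14|12\rangle ,
\end{equation}
where the kets refer to the two letters. The Hamiltonian is
$H_N=\sum_{i=1}^{N-1}h_{i,i+1}$, with
\begin{align}
h=J\,[\tau\neq\tau']+[\tau=\tau']\,\Big\{&K\Big(\mu+\gamma[\sigma\neq\tau]
+\gamma[\sigma'=-1]+\frac{\gamma}{16}[a=1]\Big)\notag\\
&+\gamma(1-K)[\sigma=\sigma']+\gamma|02\rangle\langle02|
+\gamma|\varphi\rangle\langle\varphi|\Big\}.  \label{h}
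\end{align}
Every term is nonnegative, and only the last is off-diagonal. We also define
$T_0=225\gamma/4096$ and, for $\theta>0$,
\begin{equation}
\Delta(\theta)=\frac12+\sum_{k\geq0}(-1)^k\left(e^{-\theta/16^{k}}-1\right)
+\sum_{k\geq1}(-1)^ke^{-16^k\theta}.  \label{Delta}
\end{equation}
We show below that $\Delta$ has exactly one zero $\theta_*$ in $(1/2,1)$, and
that $A=\theta_*|\Delta'(\theta_*)|$ exceeds $1/8$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\mu>0$, $J>3\mu$ and $\gamma\geq8\mu$.}

\emph{(a) For every $N\geq2$, $H_N$ has exactly twelve independent ground
states. Their energy is zero, and every other eigenvalue is at least $\mu$.}

\emph{(b) As $T\to0$, $s(T)\sim(\mu/2T)e^{-\mu/T}$. With $x=(J,\mu,\gamma)$
ranging over the stated values, the chain obeys (\ref{nernst}), (\ref{planck})
and (\ref{unatt}).}

\emph{(c) There are temperatures $T_n\sim16^{-n}T_0/\theta_*$ such that}
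\begin{equation}
\lim_{n\to\infty}e^{-(J-4\mu)/T_n}c(T_n)
=\limsup_{T\to0}e^{-(J-4\mu)/T}c(T)=\frac{A^2}{128}.  \label{main}
\end{equation}
\emph{Hence $c\to0$ if $J<4\mu$, $\limsup c=A^2/128$ if $J=4\mu$, and $c(T_n)$
grows exponentially in $1/T_n$ if $J>4\mu$.}
\medskip

The proof has five steps. Throughout,
\begin{equation}
w=e^{-\beta\mu},\qquad y=e^{-\beta J},\qquad r=y/w .
\end{equation}
The constants $C$, and those implied by $O(\cdot)$, may depend on the
couplings.

\medskip
\noindent\emph{Step 1: segments and their spectra.}
Colours and counters are conserved. So is $K$ on each bond. Indeed,
$K|\varphi\rangle=0$ on the bond itself. A hop on the preceding bond changes
$a$ only between $1$ and $2$, and a hop on the following bond changes $a'$
only between $0$ and $1$.

Call a bond a \emph{wall} if $\tau\neq\tau'$, and a \emph{kink} if
$\tau=\tau'$ and $K=1$. Walls and kinks cut the chain into segments. An end of
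a segment is \emph{free} if it meets a wall or an end of the chain. Once the
colours and kinks are fixed, the Hilbert space is a tensor product over the
segments. The energy is $J$ per wall and $\mu$ per kink, plus a sum of
independent segment Hamiltonians. Each remaining kink term in (\ref{h}) acts
on one side of the kink only, and is assigned to the segment on that side.

Inside a segment only the pairs $00,01,02,12,22$ occur. A segment of length
$L$ therefore carries either a word $0^i2^{L-i}$ or a one-particle word
$|k\rangle=0^{k-1}1\,2^{L-k}$, $1\leq k\leq L$. The words $0^i2^{L-i}$ are
eigenstates. Their energy is $\gamma$ for $0<i<L$, and zero for $0^L$ and
$2^L$. A kink on the left excludes $2^L$, and a kink on the right excludes
$0^L$.

On one-particle states $\psi=\sum_k\psi_k|k\rangle$, the letter energy with a
free right end is
\begin{equation}
\gamma\sum_{k=1}^{L-1}\left|\psi_{k+1}-\tfrac14\psi_k\right|^2 .
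\label{form}
\end{equation}
A kink on the right adds $\gamma|\psi_L|^2/16$. If $\psi_1=0$, the triangle
inequality bounds (\ref{form}) below by $\frac9{16}\gamma\|\psi\|^2$. By the
min-max principle, in both cases every level except the lowest exceeds
$\gamma/2$.

With a free right end the lowest level is zero, with $\psi_k=4^{-k}$. With a
kink on the right the operator is $\gamma M^\dagger M$. Here $M=S-\frac14$,
where $(S\psi)_k=\psi_{k+1}$ for $k<L$ and $(S\psi)_L=0$. Since
$M^{-1}=-\sum_{j=0}^{L-1}4^{j+1}S^j$, the lowest level $E_L$ is positive, and
\begin{equation}
\operatorname{Tr}(M^\dagger M)^{-1}=\sum_{j=0}^{L-1}(L-j)16^{j+1}
=\left(\tfrac{16}{15}\right)^2 16^L+O(L).
\end{equation}
The higher levels contribute at most $2L$ to this trace. Therefore
\begin{equation}
E_L=T_0\,16^{-(L-1)}\left(1+O(L\,16^{-L})\right).  \label{EL}
\end{equation}

The counters in a segment are subject to at most $L+1$ conditions, and each
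violation costs $\gamma$. They must alternate, start with $+1$ after a kink,
and end with $\tau$ before a kink. Between two kinks all the conditions can be
met exactly when $(-1)^{L-1}=\tau$. We call the following states of a segment
\emph{low}:
\begin{center}
\begin{tabular}{lll}
\hline
Left, right end\quad & Low states & Generating function \\ \hline
free, free & six, of energy $0$ & $U_0$ \\
free, kink & two, of energies $0$ and $E_L$ & $U_1$ \\
kink, free & two, of energy $0$ & $U_2$ \\
kink, kink & one of energy $E_L$ if $(-1)^{L-1}=\tau$, else none\quad &
$W_\tau$ \\ \hline
\end{tabular}
\end{center}
Every other state has energy at least $\gamma/2\geq4\mu$. A sector with a wall
or a kink has energy at least $\mu$. The first row, taken for the two colours,
now proves (a).

We also need the total Boltzmann weight of the states that are not low. There
are at most $3L$ letter states, and each set of violated conditions belongs to
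at most two counter configurations. Since $e^{-\beta\gamma}\leq w^8$, this
weight is at most
\begin{equation}
6Lw^4+6L\left((1+w^8)^{L+1}-1\right)\leq18L^2w^4(1+w^8)^L .  \label{high}
\end{equation}

\medskip
\noindent\emph{Step 2: summation over segments.}
Each generating function in the table is defined as the sum over $L\geq1$ of
$e^{-\lambda L}$ times the full partition function of the segment. Flipping
all counters shows that $U_1$ does not depend on the colour; $U_0$ and $U_2$
clearly do not either. Summing over the number of kinks, a domain of colour
$\tau$ has generating function
\begin{equation}
G_\tau=U_0+\frac{wU_1U_2}{1-wW_\tau}.  \label{G}
\end{equation}
Colours alternate across walls, so
\begin{equation}
\sum_{N\geq1}Z_Ne^{-\lambda N}=\frac{G_++G_-+2yG_+G_-}{1-y^2G_+G_-}.
\label{Xi}
\end{equation}
For real $\beta$ and $\lambda$ all terms are positive. When the $U_i$ are
finite, the series converges exactly if $wW_\pm<1$ and $y^2G_+G_-<1$. Its
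abscissa of convergence is $q(\beta)$.

To control derivatives we use complex variables. Put $\lambda=wv/2$ and
consider the region
\begin{equation}
\operatorname{Re}\beta>\beta_0,\qquad|\operatorname{Im}\beta|<\frac1{2\mu},
\qquad|v-1|<\frac12 ,  \label{region}
\end{equation}
with $\beta_0$ large. There $|\arg\lambda|<\frac12+\frac\pi6<\frac\pi3$, so
$\operatorname{Re}\lambda\geq|w|/8$. By (\ref{high}), applied at
$\operatorname{Re}\beta$, the functions $U_i$ and $W_\tau$ are analytic in
this region. The states that are not low contribute at most
\begin{equation}
18|w|^4\sum_LL^2e^{-|w|L/16}=O(w)
\end{equation}
to each of them. For the low states we use
\begin{equation}
\sum_{L\text{ odd}}e^{-\lambda L}=\frac1{2\lambda}+O(\lambda),\qquad
\sum_{L\text{ even}}e^{-\lambda L}=\frac1{2\lambda}-\frac12+O(\lambda),
\end{equation}
together with $|e^{-\beta E_L}-1|\leq|\beta|E_L$,
$|e^{-\lambda L}-1|\leq|\lambda|L$ and $\sum_LLE_L<\infty$. Uniformly in
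(\ref{region}), this gives
\begin{gather}
wU_0=\frac{12}{v}+O(\beta w),\qquad wU_1=\frac4v+O(\beta w),\qquad
wU_2=\frac4v+O(\beta w),\label{U}\\
wW_\tau=\frac1v+wB_\tau(\beta)+O(\beta w^2),  \label{W}
\end{gather}
where
\begin{equation}
B_+=\sum_{L\text{ odd}}\left(e^{-\beta E_L}-1\right),\qquad
B_-=-\frac12+\sum_{L\text{ even}}\left(e^{-\beta E_L}-1\right),\qquad
B_\pm=O(\beta).
\end{equation}

By Rouch\'e's theorem, $1-wW_\tau$ has exactly one zero $v_\tau(\beta)$ in
$|v-1|<2/5$. This zero is simple, analytic in $\beta$, and real for real
$\beta$. Equation (\ref{W}) gives
\begin{equation}
v_\tau=1+wB_\tau+O(\beta^2w^2).  \label{vtau}
\end{equation}
The analytic function $(1-wW_\tau)/(v-v_\tau)$ equals $1/v+O(\beta w)$ on the
circle $|v-1|=2/5$. By the maximum principle the same holds inside. Then
(\ref{G}) and (\ref{U}) give
\begin{equation}
wG_\tau=\frac{R_\tau(v,\beta)}{v-v_\tau},\qquad
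R_\tau=12+\frac4v+O(\beta w),  \label{R}
\end{equation}
with $R_\tau$ analytic in that disc.

Now let $\beta$ be real and large, so that $r$ is small. As $v$ increases from
$\max(v_+,v_-)$ to $5/4$, the function $y^2G_+G_-$ decreases from $+\infty$ to
$O(r^2)$. Its derivative is strictly negative, because each $G_\tau$ is a
series in $e^{-\lambda}$ with positive coefficients. It therefore equals one
at a single point $v(\beta)$, which is analytic in $\beta$. We obtain the
exact relations
\begin{equation}
q(\beta)=\tfrac12\,w\,v(\beta),\qquad(v-v_+)(v-v_-)=r^2R_+R_- .
\label{exact}
\end{equation}
In particular $v(\beta)\to1$.

\medskip
\noindent\emph{Step 3: entropy and heat capacity.}
Primes now denote total derivatives in $\beta$, and $o(1)$ refers to
$\beta\to\infty$. Put
\begin{equation}
m=\frac{v_++v_-}2,\qquad d=\frac{v_+-v_-}2,\qquad u=v-m,\qquad
Q=r^2R_+R_-\big|_{v=v(\beta)} .
\end{equation}
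By (\ref{R}) and (\ref{exact}),
\begin{equation}
u=\sqrt{d^2+Q},\qquad Q\sim256\,r^2 .  \label{u}
\end{equation}
Thus $u\geq|d|$ and, for large $\beta$, $u\geq r$.

We apply Cauchy's estimates on discs of fixed radius. By (\ref{vtau}), the
quantities $d,d',d'',m',m''$ are $O(\beta w)=o(1)$. By (\ref{R}), the partial
derivatives of $R_\pm$ up to second order are bounded near $v=1$. Hence
\begin{equation}
|Q'|\leq Cr^2(1+|u'|),\qquad|Q''|\leq Cr^2(1+u'^2+|u''|).
\end{equation}
The identity $uu'=dd'+Q'/2$ gives $|u'|\leq|d'|+Cr(1+|u'|)$. So $u'=o(1)$ and
$v'=o(1)$. Now (\ref{q}) yields
\begin{equation}
s=\tfrac12w\left(v+\beta\mu v-\beta v'\right)\sim\tfrac12\beta\mu w .
\end{equation}
Thus $s_0=0$ for every admissible $x$. The entropy is nondecreasing and is
positive at low temperature, so $s>0$ for all $T>0$. This proves (b).

A second differentiation of (\ref{u}) gives
\begin{equation}
u''=\frac{Qd'^2}{u^3}-\frac{dd'Q'}{u^3}-\frac{Q'^2}{4u^3}+\frac{dd''}{u}
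+\frac{Q''}{2u}.
\end{equation}
The last four terms are bounded in turn by $C|d'|$, $Cr$, $|d''|$ and
$Cr(1+|u''|)$. Therefore
\begin{equation}
u''=(1+o(1))\,\frac{Qd'^2}{u^3}+o(1).  \label{u2}
\end{equation}
Define $D=(v_+-v_-)/w$. By (\ref{vtau}) and Cauchy's estimate,
\begin{equation}
D=B_+-B_-+O(\beta^2w),\qquad D'=B_+'-B_-'+O(\beta^2w).  \label{D}
\end{equation}
We have $d=wD/2$, so $wD'/2=d'+\mu d$. Since $Q|d|/u^3\leq1$, replacing $d'$
by $wD'/2$ changes the right side of (\ref{u2}) by $O(|d'|+|d|)=o(1)$. Finally,
\begin{equation}
c=\tfrac12\beta^2w\left(\mu^2v-2\mu v'+m''+u''\right)
=\tfrac12\beta^2w\left(\mu^2+u''+o(1)\right).
\end{equation}
The errors $o(1)$ can be absorbed into the term $\mu^2$. Inserting (\ref{u})
and (\ref{u2}), we find
\begin{equation}
c(T)\sim\frac{(\beta\mu)^2}{2}\,e^{-\beta\mu}
+\frac{(\beta D')^2\,e^{\beta(J-4\mu)}}
{128\left(1+\frac{1}{1024}D^2e^{2\beta(J-2\mu)}\right)^{3/2}} .  \label{c}
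\end{equation}
This holds as $T\to0$ through all values.

\medskip
\noindent\emph{Step 4: the oscillation of $D$.}
Put $\theta=\beta T_0$ and $t_k=\theta/16^k$. By (\ref{EL}),
$\beta E_{k+1}=t_k(1+\delta_k)$, where $\sum_k|\delta_k|<\infty$ and
$1+\delta_k\geq b$ for some constant $b\in(0,1]$. Moreover,
\begin{equation}
B_+-B_-=\frac12+\sum_{k\geq0}(-1)^k\left(e^{-t_k(1+\delta_k)}-1\right).
\end{equation}
By the mean value theorem, setting all $\delta_k$ to zero changes this
function, and $\beta$ times its derivative, by at most
$C\sum_k|\delta_k|\,t_k(1+t_k)e^{-bt_k}$. This sum tends to zero by dominated
convergence. The last sum in (\ref{Delta}) also tends to zero, as does
$\theta$ times its derivative. With (\ref{D}) we conclude that
\begin{equation}
D(\beta)=\Delta(\theta)+o(1),\qquad
\beta D'(\beta)=\theta\,\frac{d\Delta}{d\theta}+o(1).  \label{DDelta}
\end{equation}

Shifting the index in (\ref{Delta}) gives $\Delta(16\theta)=-\Delta(\theta)$,
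so it suffices to study $\Delta$ on $[1/2,8]$. On $[1/2,1]$ we separate the
term $k=0$ and bound the others by their absolute values:
\begin{equation}
\left|\Delta-e^{-\theta}+\tfrac12\right|\leq\frac{\theta}{15}+2e^{-8}<0.07,
\qquad\frac{d\Delta}{d\theta}\leq-e^{-1}+\frac1{15}+0.01<-\frac14 .
\end{equation}
Since $e^{-1/2}>0.6$, we have $\Delta(1/2)>0$. On $[1,8]$ we separate the
terms $k=0,1$ of the first sum:
\begin{equation}
\Delta\leq\frac12-\left(e^{-\theta/16}-e^{-\theta}\right)+\frac{\theta}{240}
+2e^{-16}<0 .
\end{equation}
The last inequality holds because the bracket first increases, then decreases,
and exceeds $0.57$ at both endpoints. Thus $\Delta$ has exactly one zero
$\theta_*$ in $[1/2,8]$. It lies in $(1/2,1)$, and $A>1/8$. The zeros of
$\Delta$ are precisely the points $16^n\theta_*$, and
$|\theta\,d\Delta/d\theta|=A$ at each of them.

\medskip
\noindent\emph{Step 5: the peaks.}
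As a function of $\ln\theta$, $\Delta$ is periodic with simple zeros. By
(\ref{DDelta}), $D$ has zeros $\beta_n\sim16^n\theta_*/T_0$. Also, $\beta D'$
is bounded, and $|\beta D'|\to A$ along every sequence $\beta\to\infty$ on
which $D\to0$.

Multiply (\ref{c}) by $e^{-\beta(J-4\mu)}$. The first term then tends to zero,
because $J>3\mu$. The second term tends to $A^2/128$ at $\beta=\beta_n$. Its
upper limit is at most $A^2/128$ along any sequence on which $D\to0$. It tends
to zero along any sequence on which $|D|$ stays away from zero, because
$J>2\mu$. This proves (\ref{main}) with $T_n=1/\beta_n$, and completes the
proof of the theorem. \hfill$\square$

\medskip
The result has a simple reading. Each colour carries a dilute gas of kinks, and
the two gases have the same free energy to first order in $w$. Neighbouring
kinks repel with the exponentially decaying energy $E_L$, which acts as a hard
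core of length about $\log_{16}(T_0/T)$. One colour requires odd separations
and the other even separations. As the core grows on cooling, the second
virial coefficients therefore overtake each other again and again. Only the
walls round these crossings, and walls are rare when $J$ is large.

\subsection{Compressible ``solid'' system}

In Ref.~\cite{liu} the ordinary system is associated with the four limits
\begin{equation}
c_p\to0,\qquad c_V\to0,\qquad
\left(\frac{\partial V}{\partial T}\right)_p\to0,\qquad
\left(\frac{\partial p}{\partial T}\right)_V\to0 .  \label{four}
\end{equation}
We now show that all four can fail together in a stable system that obeys the
third law.

Fix $J>4\mu$ and regard $H_N$ as an excess volume, so that its enthalpy at
pressure $p$ is $pH_N$. Add an athermal elastic background with constants
$V_0,\kappa>0$. For $0<p<V_0/\kappa$, the Gibbs free energy per site is
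\begin{equation}
g(T,p)=V_0p-\tfrac12\kappa p^2-T\,q(p/T).
\end{equation}
The entropy is $s(T/p)$. The volume per site is $V=V_0-\kappa p-q'(p/T)$, and
its last term tends to zero locally uniformly in $p$. Along an isochore with
$0<V<V_0$, the pressure therefore tends to a positive limit. The entropy is
positive and tends to zero along both isobars and isochores, so the system is
ordinary in either variable.

With $c$ standing for $c(T/p)$, differentiation gives
\begin{equation}
c_p=c,\qquad\left(\frac{\partial V}{\partial T}\right)_p=\frac cp,\qquad
\left(\frac{\partial V}{\partial p}\right)_T=-\kappa-\frac{Tc}{p^2}<0 .
\end{equation}
Using $c_p-c_V=T(\partial V/\partial T)_p(\partial p/\partial T)_V$, we get
\begin{equation}
\left(\frac{\partial p}{\partial T}\right)_V=\frac{pc}{\kappa p^2+Tc},\qquad
c_V=\frac{\kappa p^2c}{\kappa p^2+Tc}\geq0 .
\end{equation}
The system is thus mechanically and thermally stable.

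On every isobar and every such isochore, $T/p$ tends continuously to zero. It
therefore passes through $T_n$ for all large $n$. At these states
$Tc\to\infty$, by the theorem. Hence $c_p$ and $(\partial V/\partial T)_p$
grow exponentially in $1/T$ there, while
\begin{equation}
c_V\sim\frac{\kappa p^2}{T},\qquad
\left(\frac{\partial p}{\partial T}\right)_V\sim\frac pT .
\end{equation}
All four quantities in (\ref{four}) are unbounded, and so is $c_p-c_V$.

\subsection{Composite systems}

It remains to place VHC among the four classes of section II. We first give,
in each class, a system of independent sites that obeys VHC.

A site with levels $0$ and $x$, where $x>0$, lies in class I. A site with
levels $0,x,1$, where $0\leq x\leq1$, lies in class IV, since $s_0=\ln2$ at
$x=0$ and $s_0=0$ otherwise. Both have finitely many levels and obey VHC.

For classes II and III take a classical coordinate $\xi\in(0,1)$ with energy
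$E=e^{-1/\xi}$ and no kinetic term. Let
$I_k=\int_0^1(\beta E)^ke^{-\beta E}d\xi$. We substitute $\xi=t/\ln\beta$ in
$I_0$, and $t=\beta E$ in $I_1$ and $I_2$:
\begin{equation}
I_0=\frac1{\ln\beta}\int_0^{\ln\beta}e^{-\beta^{1-1/t}}dt\sim\frac1{\ln\beta},
\qquad
I_k=\int_0^{\beta/e}\frac{t^{k-1}e^{-t}}{\ln^2(\beta/t)}\,dt
\sim\frac1{\ln^2\beta}\quad(k=1,2).
\end{equation}
Both limits follow from dominated convergence, once the negligible ranges
$t>2$ and $t>\sqrt\beta$, respectively, are removed. The entropy and heat
capacity are
\begin{equation}
s_M=\ln I_0+\frac{I_1}{I_0}=-\ln\ln\beta+o(1),\qquad
c_M=\frac{I_2}{I_0}-\frac{I_1^2}{I_0^2}\sim\frac1{\ln\beta}.
\end{equation}
This is the low-temperature law postulated by Mattis \cite{mattis}. The energy
$xe^{-1/\xi}$ with $x>0$ gives the entropy $s_M(T/x)$, which lies in class II.
The energy $e^{-x/\xi}$ on $0<\xi<x$ gives $s_M(T)+\ln x$, which lies in class
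III. Both obey VHC.

Now place each of these four systems beside the chain (\ref{h}), with no
interaction between them and with the couplings of the chain fixed at values
with $J>4\mu$. The added entropy is independent of $x$ and tends to zero, so
the class is unchanged. The heat capacity, however, becomes exponentially
large at the temperatures $T_n$.

Hence \emph{each of the four classes occurs both with and without VHC}. Of the
sixteen conceivable combinations of (\ref{nernst})--(\ref{vhc}), exactly these
eight are possible, and each is realized by a translation-invariant
nearest-neighbour Hamiltonian.

\section{Discussions and Conclusions}

The singular systems of Ref.~\cite{liu} give up VHC at the price of part of
the third law. The chain (\ref{h}) shows that no part has to be given up. It
obeys all three statements, has a gap, has exponentially small entropy, and
has no phase transition. Its heat capacity nevertheless reaches the
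exponential order allowed by (\ref{ceiling}). Parallel uncoupled copies give
the same thermodynamics in any dimension.

The usual derivations of VHC use either the convergence of $\int_0c\,dT/T$ or
l'H\^opital's rule. Both presuppose that $c$ has a limit. For classical
finite-state chains it always does, but for quantum chains it need not. What
does follow from the third law is (\ref{density}): the heat capacity tends to
zero outside a set of temperatures whose relative length vanishes.

The scope of the result should be kept in mind. The chain is built for the
purpose. Its behaviour holds on an open range of $(J,\mu,\gamma)$, but we do
not claim that it survives arbitrary perturbations. Its ground state is
degenerate, and the theorem says nothing about gapped chains with a unique
ground state. The exponent $J-4\mu$ is exact for this model, but is not
claimed to be the largest possible at a given interaction strength. Finally,
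the thermodynamic limit is essential, since a chain of fixed finite length
always obeys VHC.

\end{document}
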